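\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmcount}{Theorem~\ref{thm:count}}
\newtheorem*{thmgeneric}{Theorem~\ref{thm:generic}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}
\title{Counting homotopy classes of Gauss words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of homotopy classes of Gauss words of homotopy rank $n$ is asymptotic to $e^{-8/3}(2n-1)!!/(2n)$, and we find the corresponding formula for open homotopy. The count comes from a classification of almost all Gauss words. With probability tending to $1$, the visible cancellations in a random word produce a word of least rank in its class. This word is unique up to shifts and moves of the third type, and it is not homotopic to its reverse. We also classify, up to open homotopy, all Gauss phrases in which no letter appears twice in the same component.
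\end{abstract}
\maketitle

\section{Introduction}

A Gauss word of rank $n$ is a word made of $n$ letters, each used twice. It records the order in which a closed curve runs through its crossings. The Reidemeister moves translate into three moves on words, called H1, H2 and H3. Together with the shift move, which changes the base point, they generate an equivalence relation called homotopy. Leaving out the shift gives open homotopy. The homotopy rank of a class is the least rank of a word in it.

Turaev \cite{Tur} conjectured that every Gauss word is equivalent to the empty word. This was disproved independently by Gibson \cite{Gib} and Manturov \cite{Man1}. The main results of \cite{Gib} are that a non-trivial class exists and that there are infinitely many classes. Here we determine asymptotically how many there are.

\begin{thmcount}
The number of homotopy classes of homotopy rank $n$ is
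\[
\bigl(e^{-8/3}+o(1)\bigr)\frac{(2n-1)!!}{2n}.
\]
\end{thmcount}

Behind this formula is a classification. We call the configurations to which the three types of move apply monogons, bigons and triangles. The first two can be deleted, and the third can be flipped.

\begin{thmgeneric}
Let $w$ be a uniformly random Gauss word of rank $n$, and let $w_0$ be obtained by deleting its monogons and bigons. With probability tending to $1$,
\begin{enumerate}
\item $w_0$ has the least rank in the homotopy class of $w$;
\item every word of that rank in the class is obtained from $w_0$ by shifts and flips;
\item $w$ is not homotopic to its reverse.
\end{enumerate}
\end{thmgeneric}

The natural conjecture, modelled on the theorem of Hass and Scott for curves on surfaces \cite{HS}, is that \emph{every} Gauss word can be brought to least rank by moves which never increase the rank, and that the result is unique up to shifts and flips. We do not prove this. Theorem~\ref{thm:generic} establishes it for almost all words. Theorem~\ref{thm:phrases} establishes its analogue for all open Gauss phrases in which no letter appears twice in one component.

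Sections~\ref{sec:words} and~\ref{sec:invariant} set up a graph-valued invariant $I$. Section~\ref{sec:random} collects facts about random words. In Section~\ref{sec:triangles} we recover the triangles of a typical word from $I$, and in Section~\ref{sec:reversal} we recover its direction. The two theorems above are proved in Section~\ref{sec:count}. Section~\ref{sec:open} treats open homotopy, and Section~\ref{sec:virtual} restates the count for virtual knots.

The closest earlier work is on free knots, which are homotopy classes up to reversal. Manturov's parity bracket \cite{Man1,Man2} proves minimality for irreducibly odd words; see also \cite{BHL}. Kauffman and Manturov \cite{KM} and Manturov \cite{Man4} obtained much wider criteria by extending Kuperberg's rank two spiders \cite{Kup} to free knots. That idea is theirs, and $I$ is a mod $2$ form of the $C_2$ spider. We construct it in full because we need its exact form. Corollary~\ref{cor:rigid}, on words with no triangle, implies the girth four conjecture stated in \cite[Section~5]{KM}. We have not seen the note \cite{Man4}, which may already contain this corollary, and we make no claim to it.

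The earlier criteria that we know of forbid certain short cycles, and so miss a positive proportion of words. Words without triangles, for instance, account for only $e^{-2/3}\approx 51\%$ of the classes. The new points here are the treatment of triangles and of direction, which lead to almost all words and to the exact constant.

\section{Gauss words}\label{sec:words}

We identify words which differ by renaming letters. A Gauss word of rank $n$ is then a fixed point free involution $\mu$ of its set of \emph{positions} $\{1,\dots,2n\}$, so there are $M_n=(2n-1)!!$ of them. The reverse of $w$ is written $\bar w$. With capitals for letters and lower case for subwords, the moves are
\[
\begin{array}{ll}
\text{Shift:} & AxAy\longleftrightarrow xAyA,\\
\text{H1:} & xAAy\longleftrightarrow xy,\\
\text{H2:} & xAByBAz\longleftrightarrow xyz,\\
\text{H3:} & xAByACzBCt\longleftrightarrow xBAyCAzCBt.
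\end{array}
\]
Turaev \cite{Tur} showed that H1, H2 and H3 imply the move $xAByABz\leftrightarrow xyz$. They also imply all variants of H3, in which the three pairs are written in any orders and then all reversed. A \emph{Gauss phrase} is a sequence of words, its \emph{components}, whose concatenation is a Gauss word. The same moves apply to phrases, with each displayed pair lying in one component and with shifts made one component at a time.

By a \emph{graph} we mean a finite graph in which each vertex has four half-edges, divided into two pairs of \emph{opposite} half-edges. Such a pair is a \emph{passage}. We also allow circles without vertices, and labelled \emph{ends} of degree one, which are not counted as vertices. Graphs are taken up to isomorphisms preserving passages and labels. A \emph{strand} is a maximal path which goes straight through each vertex.

A word $w$ gives a graph $G(w)$ with one closed strand. Its vertices are the letters, its passages are the positions, and its edges join cyclically consecutive positions. This graph determines $w$ up to shifts and reversal. Cutting the edge from the last position to the first gives a graph $G_o(w)$ with two ends, which determines $w$. Phrases give graphs in the same way.

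A \emph{face} is a cycle of length $1$, $2$ or $3$ whose two half-edges at each of its vertices are not opposite. We call it a \emph{monogon}, \emph{bigon} or \emph{triangle}, and call its vertices \emph{corners}. The homotopy moves and their variants are exactly the deletion or insertion of a monogon or bigon, and the \emph{flip} of a triangle. A word is \emph{taut} if its graph has no monogon or bigon.

To \emph{smooth} a vertex is to remove it and join its half-edges in two pairs, neither pair being opposite. There are two ways to do so. At a corner of a face, the smoothing which joins the two half-edges of the face \emph{closes} the corner, and the other \emph{opens} it. A monogon or bigon is deleted by opening all its corners. Opening just one corner of a bigon gives the same graph whichever corner is chosen.

For a triangle with corners $a,b,c$ we number the six outer half-edges, or \emph{legs}, modulo $6$. Legs $1,2$ are at $a$, legs $3,4$ are at $b$, legs $5,6$ are at $c$, and the strands join $i$ to $i+3$. The flipped triangle is the same picture with each label $i$ replaced by $i+3$. We need two further pictures with these legs.
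\begin{itemize}
\item $V_i$ has an arc from $i$ to $i+1$ and one vertex, with passages $\{i+2,i+4\}$ and $\{i+3,i+5\}$.
\item $W_i=W_{i+3}$ has two vertices. The strand from $i$ to $i+3$ crosses first an arc from $i+1$ to $i-1$, and then an arc from $i+2$ to $i+4$.
\end{itemize}
Opening $c$, $b$ or $a$ gives $W_1$, $W_2$ or $W_3$ respectively. Closing $a$, $b$ or $c$ and opening either of the other two corners gives $V_1$, $V_3$ or $V_5$ respectively.

\section{Homotopy invariant}\label{sec:invariant}

Call a graph \emph{null} if it has a circle, a bigon or a loop. Here a loop is any edge with both ends at one vertex, whether or not it is a face. Call a graph \emph{irreducible} if it is not null and has no triangle. Let $\mathcal V$ be the $\F$-vector space with the irreducible graphs as basis.

\begin{prop}\label{prop:normal}
There is a unique map $N$ from graphs to $\mathcal V$ which fixes irreducible graphs, vanishes on null graphs, and satisfies
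\begin{equation}\label{eq:triangle}
N(G)=N(G_1)+N(G_3)+N(G_5)
\end{equation}
for every triangle $T$ of every graph $G$, where $G_i$ is obtained by replacing $T$ with $V_i$.
\end{prop}

\begin{proof}
We use induction on the number of vertices. Write $N_T$ for the right side of \eqref{eq:triangle}. We must show that $N_T=0$ if $G$ is null, and that $N_T$ is independent of $T$ otherwise.

Suppose that $G$ is null. A circle, loop or bigon disjoint from $T$ survives in each $G_i$. A loop at $a$ gives a circle in $G_1$ and loops in $G_3$ and $G_5$. A bigon meeting $T$ only at $a$ gives a loop in $G_1$ and bigons in $G_3$ and $G_5$.

A bigon with corners $a,b$ gives a loop in $G_5$, and there are two possibilities for it. If it consists of two edges joining $\{1,2\}$ to $\{3,4\}$, then $G_1$ and $G_3$ have loops. Otherwise it consists of the side $ab$ and an edge joining $2$ to $3$. Then $G_1=G_3$, since each has a vertex with passages $\{1,5\}$ and $\{4,6\}$. In all cases $N_T=0$.

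Now let $T'\ne T$ be another triangle. If they are disjoint, expanding both gives $N_T=N_{T'}$. Four cases remain.

\emph{One common corner $a$.} Then $T'$ uses legs $1$ and $2$, so $G_1$ has a bigon. We can form $G_3$ and $G_5$ without smoothing $a$, and then expand $T'$ in each. The two terms in which $a$ is closed are equal, as both join the legs of $T$ in the pairs $12,34,56$, so they cancel. The other four terms keep $a$ and, in each triangle, close one remaining corner and open the other. This description is symmetric in $T$ and $T'$.

\emph{Two common corners $a,b$ and a common side.} The third corner $c'$ of $T'$ is joined to legs $2$ and $3$, so $G_5$ has a bigon. Let $2'$ and $3'$ be the half-edges at $c'$ opposite to these two edges. In $G_1$ a strand from $5$ to $3'$ crosses the arc $\{4,6\}$ and then the arc $\{1,2'\}$. In $G_3$ a strand from $6$ to $2'$ crosses $\{1,5\}$ and then $\{4,3'\}$. Exchanging $T$ and $T'$ exchanges $5$ with $2'$ and $6$ with $3'$, and this exchanges the two graphs. So $N_T=N_{T'}$.

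\emph{Two common corners $a,b$ and no common side.} An edge joins $\{1,2\}$ to $\{3,4\}$, and the other two of these legs lead to the third corner of $T'$. Then $G_5$ has a loop, and $G_1$ and $G_3$ have bigons. So $N_T=0$, and likewise $N_{T'}=0$.

\emph{Three common corners.} If there is no common side, each two corners are joined by a pair of legs. If $ab$ is the only common side, legs $2,3$ are joined to legs $5,6$. Either way every $G_i$ has a loop. If $ac$ and $bc$ are common sides, leg $1$ is joined to leg $4$. Then $G_5$ has a loop, and $G_1=G_3$ since each has a vertex with passages $\{3,5\}$ and $\{2,6\}$. So again $N_T=0$, and likewise $N_{T'}=0$.
\end{proof}

A \emph{state} $\sigma$ of $G$ either keeps each vertex or smooths it in one of the two ways. Let $G_\sigma$ be the resulting graph, which we call a \emph{smoothing} of $G$. Put
\[
I(G)=\sum_\sigma N(G_\sigma).
\]
Since each $V_i$ in \eqref{eq:triangle} is a smoothing of the triangle, every term of $I(G)$ is a smoothing of $G$.

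\begin{thm}\label{thm:invariant}
The value $I(G)$ is unchanged by deleting a monogon or bigon, and by flipping a triangle.
\end{thm}

\begin{proof}
Fix the state away from the face. For a monogon, keeping the corner leaves a loop and closing it leaves a circle. Only the opened state remains.

For a bigon, keeping both corners leaves a bigon. Closing one corner and keeping or closing the other leaves a monogon or a circle. The two states which keep one corner and open the other cancel. So do the two which close one and open the other. Only the state opening both remains.

For a triangle, we attach weights $\alpha,\beta,\gamma$ to $a,b,c$ for later use, and multiply each state by the weights of its kept corners. Set aside the state which keeps all three. Closing one corner and keeping two leaves a bigon, closing two and keeping one leaves a monogon, and closing three leaves a circle. Modulo $2$, the other states add up to
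\begin{equation}\label{eq:states}
\begin{split}
&\alpha\beta W_1+\alpha\gamma W_2+\beta\gamma W_3
+\alpha V_4+\beta V_6+\gamma V_2\\
&\qquad+(\beta+\gamma)V_1+(\alpha+\gamma)V_3+(\alpha+\beta)V_5+Z.
\end{split}
\end{equation}
Here $Z$ is the sum of the five planar pairings of the six legs; the pairing $12,34,56$ arises three times and the others once. Set $\alpha=\beta=\gamma=1$ and add $V_1+V_3+V_5$ for the state which keeps all corners. The total is
\[
W_1+W_2+W_3+V_1+\dots+V_6+Z,
\]
which is invariant under $i\mapsto i+3$.
\end{proof}

If $G$ is irreducible, it is the only term of $I(G)$ with the full number of vertices. This gives the following.

\begin{cor}\label{cor:rigid}
An irreducible graph is a smoothing of every graph related to it by the moves. In particular it is the unique such graph with the least number of vertices.
\end{cor}

\begin{ex}
Gibson's word $ABACDCEBED$ has two triangles, both with $C$ and $D$ as corners. A term of $I$ with four vertices must come from opening $C$ or $D$. Opening $C$ leaves a loop. Opening $D$ gives the graph of the phrase $CEBE|ABAC$, which is irreducible. So $I\neq0$, whereas $I=0$ for the empty word.
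\end{ex}

Call a graph \emph{$R$-sparse} if no connected subgraph with at most $R$ edges contains two different cycles. Smoothing a bounded number of vertices lowers $R$ by at most a bounded amount.

\begin{lem}\label{lem:leading}
Let $G$ be a $12$-sparse graph which is not null and has $n$ vertices and $t$ triangles. Then $I(G)$ is the sum of the $3^t$ graphs obtained by opening one corner of each triangle, plus terms with fewer vertices. In particular the largest terms of $I(G)$ have exactly $n-t$ vertices.
\end{lem}

\begin{proof}
The triangles are disjoint. A state which smooths $j$ vertices and leaves $u$ triangles intact has $j+u\ge t$. By \eqref{eq:triangle} it contributes terms with at most $n-j-2u$ vertices. This is less than $n-t$ unless the state smooths one corner of each triangle and nothing else. Closing such a corner leaves a bigon.

The $3^t$ remaining graphs are irreducible. Indeed, a cycle of length at most $3$ meeting an opened triangle would give a connected subgraph of $G$ with two cycles and at most $12$ edges. These graphs cannot all cancel, because $3^t$ is odd.
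\end{proof}

\section{Random Gauss words}\label{sec:random}

From now on a random word is chosen uniformly from the $M_n$ words of rank $n$, and $n$ tends to infinity with all other parameters fixed.

\begin{lem}\label{lem:poisson}
The numbers of monogons, bigons and triangles of $G(w)$ converge in distribution to independent Poisson variables with means $1$, $1$ and $4/3$. The same holds for $G_o(w)$.

For fixed $R$, the graph $G(w)$ is $R$-sparse with probability tending to $1$. The expected number of vertices lying in a connected subgraph with at most $R$ edges which contains a cycle is bounded.
\end{lem}

\begin{proof}
Consider a subgraph of a given type with $v$ vertices and $e$ edges. Its edges group its $2v$ positions into $2v-e$ intervals, so it has $O(n^{2v-e})$ placements. Each occurs with probability $(1+o(1))(2n)^{-v}$. The expected number of copies is therefore $O(n^{v-e})$, which proves the last two assertions.

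A face of length $j$ occupies $j$ disjoint pairs of adjacent positions. These can be chosen in $(1+o(1))(2n)^j/j!$ ways. They can be matched to form a face in $1$, $2$ or $8$ ways for $j=1,2,3$, which gives the means. In the joint factorial moments, tuples of disjoint faces contribute asymptotically the product of the means. Tuples of distinct faces which overlap have $e>v$ and contribute $O(1/n)$. The method of moments gives the Poisson limit. Finally, a given edge lies on a face with probability $O(1/n)$, so cutting it does not affect the limit.
\end{proof}

A \emph{dihedral map} of $\Z/2n\Z$ is a map $p\mapsto r\pm p$. Given $k$, put $L=8k+35$. Call $w$ \emph{$k$-asymmetric} if the following holds. Whenever $g,h_1,\dots,h_k$ are dihedral maps and
\begin{equation}\label{eq:asym}
\mu(gp)\in\{h_1\mu(p),\dots,h_k\mu(p)\}
\end{equation}
for all $p$ in some interval of $L$ positions, the map $g$ is the identity.

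\begin{lem}\label{lem:asym}
A random word is $k$-asymmetric with probability $1-O(n^{-2})$.
\end{lem}

\begin{proof}
There are $O(n^{k+2})$ choices of the interval and the maps. Fix one with $g\ne1$, and reveal $\mu$ in $k+4$ steps. At each step choose $p$ in the interval such that $gp\neq p$ and neither $\mu(p)$ nor $\mu(gp)$ is known. This is possible because $g$ has at most two fixed points and each step rules out at most eight values of $p$.

Reveal $\mu(p)$ and then $\mu(gp)$. For \eqref{eq:asym} to hold, either $\mu(p)=gp$ or $\mu(gp)$ must take one of $k$ prescribed values. This has conditional probability $O(1/n)$. So all steps succeed with probability $O(n^{-k-4})$.
\end{proof}

We use asymmetry to control isomorphisms between graphs close to $G$, where $G$ is $G(w)$ or $G_o(w)$. Let $U$ be a non-empty set of at most $s$ vertices. Put $k=4s+1$ and $\ell=k(L+1)$. A \emph{modification of $G$ at $U$} is a graph which contains $G-U$ as an induced subgraph, with the same passages, and has at most $s$ other vertices.

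The visits to $U$ cut the strand of $G$ into \emph{runs}. A run is \emph{long} if it contains at least $\ell$ positions. In the open case the two runs leading to the ends also count as long, and we regard each end as a position of its run. An \emph{exit} is a half-edge by which one leaves a long run from its first or last position. In a modification, we can follow a strand from an exit until it next enters a long run. This defines a pairing of the exits.

\begin{lem}\label{lem:exits}
If $w$ is $k$-asymmetric, then isomorphic modifications of $G$ at $U$ define the same pairing of the exits.
\end{lem}

\begin{proof}
Let $\varphi$ be an isomorphism between two modifications. Let $P$ be the set of positions whose vertex lies in $G-U$ and is sent into $G-U$. It omits at most $4s$ positions, so it is a union of at most $k$ intervals.

Since $G-U$ is induced, $\varphi$ takes consecutive positions of $P$ to consecutive positions. It therefore agrees with a dihedral map on each interval. Also $P$ is invariant under $\mu$, and $\varphi\mu=\mu\varphi$ on $P$. By asymmetry, $\varphi$ is the identity on every interval of $P$ with at least $L$ positions.

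A run with at least $\ell$ positions contains such an interval, and a run leading to an end contains a fixed end. As $\varphi$ preserves opposite half-edges, it fixes the whole of every long run. It also takes strands to strands, so it preserves the pairing.
\end{proof}

At most $(2s+1)\ell$ edges of $G$ lie on runs which are not long.

\section{Triangles}\label{sec:triangles}

Fix an integer $t_0$. Put $s=15t_0+10$, take $k$ and $\ell$ as above, and let $R$ be sufficiently large in terms of these numbers. Call a word \emph{typical} if it is taut, has at most $t_0$ triangles, has an $R$-sparse graph and is $k$-asymmetric. The graph of a non-empty taut word is not null, since a loop which is not a face would be a separate strand.

\begin{prop}\label{prop:triangles}
Let $w$ and $w'$ be typical words of the same rank, with graphs $G$ and $G'$. If $I(G)=I(G')$, then $G'$ is obtained from $G$ by flipping some of its triangles. This holds for both closed and open graphs.
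\end{prop}

\begin{proof}
By Lemma~\ref{lem:leading}, $G$ and $G'$ have the same number $t$ of triangles, and some graph $X$ is obtained from each of them by opening one corner of every triangle. If $t=0$ we are done, so assume $t>0$.

Each triangle of $G$ leaves a \emph{site} in $X$. This is an edge together with a cyclic order, up to reversal, of the six other half-edges at its ends, in which it forms the picture $W_1$. The graph $X$ and these sites determine $G$ up to flips. To \emph{twist} a site is to replace $W_1$ by $W_2$ or $W_3$. The $3^t$ graphs of Lemma~\ref{lem:leading} are obtained from $X$ by twisting some of the sites of $G$. The same applies to $G'$.

\emph{Claim.} Suppose that $Y$ is obtained from $X$ by twisting sites of $G$, that $Y'$ is obtained by twisting sites of $G'$, and that $Y\cong Y'$. Then the same sites have been twisted, in the same ways.

Let $U$ consist of the corners of the triangles of $G$ and the vertices of the sites of $G'$. Then $|U|\le5t_0$, and $X$, $Y$ and $Y'$ are modifications of $G$ at $U$. By Lemma~\ref{lem:exits}, $Y$ and $Y'$ pair the exits in the same way.

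Let $K$ be obtained from $X$ by removing the edges on long runs and discarding the isolated vertices and ends. Its size is bounded in terms of $s$ and $\ell$, and each of its components contains a site. Suppose a component contained two sites of $G$, or one site of $G$ and a cycle. Restoring the triangles would then contradict the sparseness of $G$. The same holds for $G'$. So each component of $K$ is a tree, with at most one site of $G$ and at most one site of $G'$.

Call the part of a strand of $X$ between two paired exits a \emph{piece}. Three pieces pass through the vertices of a site. Since they lie in a tree they are distinct, and the only vertices common to two of them are the two vertices of the site. A twist changes the pairing of its legs from $14,26,35$ to
\[
25,13,46\qquad\text{or}\qquad 36,24,15 .
\]
So it changes the partners of exactly the six exits of these three pieces. The new pairing therefore determines the pieces, and hence the edge.

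Exactly one of the new pairs joins an end of one of the two crossing arcs to an end of the other. These two legs are opposite in the cyclic order, so this pair determines both the cyclic order and the twist. Each of $Y$ and $Y'$ has at most one twist in each component of $K$, and the claim follows.

Apply the claim with $G$ in both roles, and then with $G'$ in both roles. It shows that there is no cancellation among the $3^t$ leading terms of $I(G)$, or among those of $I(G')$. Now twist a single site of $G'$. The result is a leading term of $I(G')=I(G)$, so by the claim this site is a site of $G$. Thus $G$ and $G'$ have the same $t$ sites.
\end{proof}

\section{Reversal}\label{sec:reversal}

The invariant $I$ cannot distinguish $w$ from $\bar w$. To do that we combine it with two known results.

First, for $w=xAyAx'$ let $p(w,A)$ be the phrase $y|xx'$. Gibson \cite[Theorem~4.1]{Gib} proved that
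\[
z(w)=\sum_A\bigl([p(w,A)]+[\emptyset|w]\bigr)
\]
is a homotopy invariant. It takes values in the $\F$-vector space on the homotopy classes of two-component phrases with unordered components.

Second, Manturov \cite{Man2,Man3} proved that there is a Gauss word which is not homotopic to its reverse. We fix such a word $u$. The idea of detecting reversal through a sum of smoothings also comes from his proof.

Write $G_A$ for the graph of $p(w,A)$. It is a smoothing of $G=G(w)$ at $A$. Call $A$ \emph{remote} if no connected subgraph of $G$ with at most $R$ edges contains both $A$ and a cycle.

\begin{lem}\label{lem:remote}
If $w$ is typical and $A$ is remote, then $I(G_A)\ne0$, and $I(G_A)\neq I(G_B)$ for every letter $B\ne A$.
\end{lem}

\begin{proof}
Let $w$ have $t$ triangles. Lemma~\ref{lem:leading} applies to $G_A$. So $I(G_A)$ has a largest term $Y$ with $n-t-1$ vertices, obtained by opening one corner of each triangle of $G_A$.

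Suppose that $I(G_B)=I(G_A)$ with $B\ne A$. Then $Y$ is isomorphic to a smoothing $Y'$ of $G_B$. As a smoothing of $G$, it smooths a set $S$ of $t+1$ vertices containing $B$. Since $Y'$ is irreducible, $S$ meets every triangle. So at most one vertex of $S$ lies outside the triangles.

We show that $A\in S$. Let $U$ consist of $A$, the vertices of $S$, the corners of the triangles, and all their neighbours. Then $|U|\le s$, and $Y$ and $Y'$ are modifications of $G$ at $U$. Remove from $G$ the edges on long runs, and consider the component of $A$. As $A$ is remote, this is a tree which meets no triangle.

In this tree, $Y$ changes the pairing for exactly the four exits of the two pieces through $A$. By Lemma~\ref{lem:exits}, so does $Y'$. But $Y'$ smooths at most one vertex of the tree, and the two pieces meet only at $A$. Hence $A\in S$.

It follows that $S$ consists of $A$ and one corner of each triangle, so $B$ is a corner. It is opened, since $Y'$ has no bigon. By Lemma~\ref{lem:leading}, $I(G_B)$ then has a term with $n-t$ vertices. This is a contradiction.
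\end{proof}

\begin{prop}\label{prop:reverse}
The probability that a random word is typical and homotopic to its reverse tends to $0$.
\end{prop}

\begin{proof}
From each component of a phrase, delete the letters which do not appear twice in that component. The homotopy classes of the resulting Gauss words are invariants of the phrase, as one sees directly from the moves. Call a letter $A$ \emph{special} if the two words obtained in this way from $p(w,A)$ are $u$ and a word $v$ not homotopic to $\bar u$.

Suppose that $w$ is typical, is homotopic to $\bar w$, and has a remote special letter $A$. The phrase $\emptyset|w$ has $I=0$. So by Lemma~\ref{lem:remote}, $[p(w,A)]$ is the only term of $z(w)$ on which $I$ takes the value $I(G_A)$. The only such term of $z(\bar w)$ is the class of the reverse of $p(w,A)$. These two classes are equal, so $\{[u],[v]\}=\{[\bar u],[\bar v]\}$. This is impossible, because $\bar u$ is homotopic to neither $u$ nor $v$.

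By Lemma~\ref{lem:poisson}, the expected number of letters which are not remote is bounded. It therefore suffices to show that the number of special letters tends to infinity in probability.

Take a fixed number $r$ of disjoint blocks of $\lfloor\sqrt n\rfloor$ consecutive positions. In each block consider the letters which appear twice in it. By the method of moments, their numbers converge to independent Poisson variables of mean $1/4$. Given the positions they occupy, the words they spell are independent and uniform. So, in the limit, each block spells a word of the form $AuA$ with a fixed positive probability, independently of the others. As $r$ is arbitrary, it remains to check the condition on $v$ for these letters $A$.

A random word of rank $m$ is homotopic to $\bar u$ with probability tending to $0$ as $m\to\infty$. Indeed, with probability as close to $1$ as we wish, it has boundedly many faces and is as sparse as we wish. Deleting its monogons and bigons then creates no new face, and Lemma~\ref{lem:leading} gives a term of $I$ with $m-O(1)$ vertices.

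Now condition on two given positions of a block carrying the same letter, and on the partners of all positions between them. The word $v$ for that letter is then uniform, of rank at least $n-\sqrt n$. The expected number of letters appearing twice in some block is bounded. So, with probability tending to $1$, none of them has $v$ homotopic to $\bar u$.
\end{proof}

\section{Homotopy classes}\label{sec:count}

Let $h_n$ be the number of homotopy classes of homotopy rank $n$.

\begin{thm}\label{thm:count}
We have $h_n=(e^{-8/3}+o(1))M_n/(2n)$.
\end{thm}

\begin{proof}
Fix $t_0$. Call a word \emph{good} if it is typical and not homotopic to its reverse. Put
\[
p_t=e^{-10/3}\frac{(4/3)^t}{t!},\qquad \varepsilon=\sum_{t>t_0}p_t.
\]
By Lemmas~\ref{lem:poisson} and~\ref{lem:asym} and Proposition~\ref{prop:reverse}, a random word is good with $t\le t_0$ triangles with probability $p_t+o(1)$. It is taut but not good with probability $\varepsilon+o(1)$.

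Goodness is preserved by shifts. For large $n$ a $k$-asymmetric word has $2n$ distinct shifts, and only $O(M_n/n^2)$ words are not $k$-asymmetric. So the number $b_n$ of classes containing a taut word of rank $n$ which is not good satisfies
\[
b_n\le(\varepsilon+o(1))\frac{M_n}{2n}.
\]

Let $w$ be good, with $t$ triangles. Let $F(w)$ be the set of words obtained by flipping some of these triangles and then shifting. Flips at different sets of triangles give different words. If a non-trivial shift $g$ carried one of them to another, or to itself, then $\mu(gp)=g\mu(p)$ would hold for all but boundedly many $p$. This contradicts asymmetry for large $n$. Thus $|F(w)|=2n\cdot2^t$.

By Proposition~\ref{prop:triangles}, a good word $w'$ of rank $n$ homotopic to $w$ has $t$ triangles and lies in $F(w)$ or $F(\bar w)$. The second case would make $w$ homotopic to $\bar w$. So $w'\in F(w)$.

Sum $1/|F(w)|$ over all good words of rank $n$, and call the result $g_n$. Then
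\[
g_n=\Bigl(\sum_{t\le t_0}p_t2^{-t}+o(1)\Bigr)\frac{M_n}{2n},
\qquad\text{while}\qquad
\sum_{t\ge0}p_t2^{-t}=e^{-8/3}.
\]
In a class of homotopy rank $n$, every word of rank $n$ is taut. If the class is not counted by $b_n$, these words are all good and form one set $F(w)$, which contributes $1$ to $g_n$. Hence $h_n\le g_n+b_n$. In particular $h_n=O(M_n/n)$, and so
\begin{equation}\label{eq:lower}
\sum_{m<n}h_m=O(M_n/n^2).
\end{equation}
On the other hand, each class contributes at most $1$ to $g_n$. So $h_n\ge g_n-\sum_{m<n}h_m$. Letting $n\to\infty$ and then $t_0\to\infty$ completes the proof.
\end{proof}

\begin{thm}\label{thm:generic}
Let $w$ be a random Gauss word of rank $n$, and let $w_0$ be obtained by deleting its monogons and bigons. With probability tending to $1$,
\begin{enumerate}
\item $w_0$ has the least rank in the homotopy class of $w$;
\item every word of that rank in the class is obtained from $w_0$ by shifts and flips;
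\item $w$ is not homotopic to its reverse.
\end{enumerate}
\end{thm}

\begin{proof}
We keep the notation of the last proof. Suppose that the class of a good word $w$ contains no shorter word and is not counted by $b_n$. Then its words of rank $n$ form the set $F(w)$, and all three statements hold.

Each class contains at most $2n\cdot2^{t_0}$ good words of rank $n$. By \eqref{eq:lower}, the number of remaining good words is at most $(2^{t_0}\varepsilon+o(1))M_n$. Since $2^{t_0}\varepsilon\to0$ as $t_0\to\infty$, the statements fail for only $o(M_n)$ taut words.

Now fix $i$ and $j$, and consider words with $i$ monogons and $j$ bigons. By sparseness, for all but $o(M_n)$ of them these faces are disjoint and $w_0$ is taut, of rank $m=n-i-2j$. Each word of rank $m$ arises in this way from $O(n^{i+2j})$ words of rank $n$, and $n^{i+2j}M_m=O(M_n)$. So the $o(M_m)$ exceptional taut words account for $o(M_n)$ words. The numbers of monogons and bigons are bounded in probability, so the theorem follows.
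\end{proof}

\begin{cor}\label{cor:rank}
The difference between $n$ and the homotopy rank of a random word of rank $n$ converges in distribution to $P+2Q$, where $P$ and $Q$ are independent Poisson variables of mean $1$.
\end{cor}

\section{Open homotopy}\label{sec:open}

\begin{thm}
The number of open homotopy classes whose shortest words have rank $n$ is $(e^{-8/3}+o(1))(2n-1)!!$. Statements \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:generic} hold for open homotopy, with no shifts.
\end{thm}

\begin{proof}
Repeat Section~\ref{sec:count} with $G_o(w)$ in place of $G(w)$. This graph determines $w$, so Section~\ref{sec:reversal} is not needed and we take every typical word to be good. The set $F(w)$ now has $2^t$ elements, and the factor $2n$ disappears throughout. In place of \eqref{eq:lower} we use $\sum_{m<n}M_m=o(M_n)$.
\end{proof}

For phrases there is a large class in which no word need be discarded. Give each component of a phrase two labelled ends. Call a graph \emph{reduced} if no sequence of flips turns it into a graph with a circle, a monogon or a bigon. This can be decided, since flips preserve the number of vertices.

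\begin{thm}\label{thm:phrases}
Let $p$ be a Gauss phrase in which no letter appears twice in the same component. Flips and deletions of bigons turn $p$ into a reduced phrase $q$. Any such $q$ has the least rank in its open homotopy class, and every phrase of that rank in the class is obtained from $q$ by flips.
\end{thm}

\begin{proof}
Flips and deletions preserve the hypothesis, which excludes monogons. So we reach a reduced phrase by deleting a bigon whenever flips can produce one.

The rest uses the state sum of Section~\ref{sec:invariant} with weights. This is a version of the rational solutions of the Yang--Baxter equation, such as the nil-Coxeter solution in \cite{FK}. For an arbitrary phrase with graph $G$, give the $i$th component a variable $\xi_i$. Give a letter appearing in components $i$ and $j$ the weight $\xi_i+\xi_j$. In the free module over $\F[\xi_1,\xi_2,\dots]$ on the flip classes of reduced graphs, let $[H]$ be the class of $H$ if $H$ is reduced, and $0$ otherwise. Define
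\[
J(G)=\sum_\sigma\theta(\sigma)[G_\sigma],
\]
where $\theta(\sigma)$ is the product of the weights of the kept vertices.

The proof of Theorem~\ref{thm:invariant} applies to monogons. It applies to bigons too, because the two corners have equal weights. At a triangle, the state keeping all corners has the same class before and after the flip. The weights satisfy $\alpha+\beta+\gamma=0$, so \eqref{eq:states} becomes
\[
\alpha\beta W_1+\alpha\gamma W_2+\beta\gamma W_3
+\alpha(V_1+V_4)+\beta(V_3+V_6)+\gamma(V_5+V_2)+Z.
\]
This is invariant under $i\mapsto i+3$. Hence $J$ is an open homotopy invariant.

Let $q$ have rank $n$. All its weights are non-zero, so the part of $J$ of degree $n$ in the variables is a non-zero multiple of the class of $q$. For a phrase of smaller rank this part is zero. For a phrase of rank $n$ it is a multiple of the class of that phrase. The theorem follows.
\end{proof}

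\section{Virtual knots}\label{sec:virtual}

Homotopy classes of Gauss words correspond to oriented virtual knots modulo crossing changes and virtual switches \cite[Section~7]{Gib}. The homotopy rank is the least number of real crossings in a diagram of the class. So Theorem~\ref{thm:count} counts these classes by crossing number, and Corollary~\ref{cor:rank} shows that a diagram with a random Gauss word can be relieved of only boundedly many crossings, in probability, even when both operations are allowed.

The proof of Theorem~\ref{thm:count} also shows that all but $o(h_n)$ of the classes of homotopy rank $n$ differ from their reverses. The number of unoriented free knots with crossing number $n$ is therefore
\[
\bigl(e^{-8/3}+o(1)\bigr)\frac{(2n-1)!!}{4n}.
\]

\end{document}
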